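\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\C}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\hh}{\widehat H}
\newcommand{\tors}{\operatorname{Tors}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Circle actions on highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all $n$ for which the torsion in the homology obstructs
fixed point free circle actions on $(n-1)$--connected
$(2n+1)$--manifolds with torsion $A\oplus A$ and bounded Betti numbers.
If $n$ is odd, every finite Abelian group $A$ occurs, already for a
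rational homology sphere. If $n$ is even, there are restrictions, and these
persist under any bound on the Betti numbers. They are a special case of an
inequality between the odd and even cohomology of an arbitrary closed manifold
with a fixed point free circle action.
\end{abstract}

\maketitle

\tableofcontents

Every closed manifold of odd dimension carries a nowhere zero vector field.
It is much harder to decide whether there is one with a periodic flow,
or equivalently, whether the circle acts without fixed points.
For a rational homology sphere the rational cohomology and the
characteristic numbers give no obstruction, so one turns to the torsion in the
homology.

The first test case is given by the $(n-1)$--connected $(2n+1)$--manifolds,
whose homology is determined by the single group $H_n$.
For $n=2$, Koll\'ar \cite{kol} proved that a fixed point free circle action
allows at most $b_2+1$ different orders among the cyclic $p$--power summands
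of $H_2$. His argument uses that the orbit space has dimension 4,
and we know of no earlier restriction on the torsion for any $n>2$.
Here we show that there are such restrictions for every even $n$.
They have a different shape: what matters is not the number of different orders
but how far apart these orders are.

All manifolds and actions below are smooth.

\begin{thm}\label{parity.thm}
For $n\geq 2$ the following are equivalent.
\begin{enumerate}
\item $n$ is odd.
\item For every finite Abelian group $A$ there is a closed, $(n-1)$--connected
$(2n+1)$--manifold $M$ with a fixed point free circle action such that
$H_n(M,\z)\cong A\oplus A$.
\item There is a $k$ such that, for every finite Abelian group $A$, there is a
closed, $(n-1)$--connected $(2n+1)$--manifold $M$ with a fixed point free circle
action such that $b_n(M)\leq k$ and $\tors H_n(M,\z)\cong A\oplus A$.
\end{enumerate}
\end{thm}

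The restrictions do not need any connectivity, and we state them in general.

\begin{defn}\label{g.defn}
Fix a prime $p$. For a finitely generated Abelian group $B$ write
$$
B\otimes \z_{(p)}\cong \z_{(p)}^{\,b}\oplus\bigoplus_{e\geq 1}(\z/p^e)^{c(e)}
\qtq{and set}
g_s(B):=b+\sum_{e>s}c(e)
$$
for every integer $s\geq 0$. Thus $g_s(B)$ is the minimal number of generators
of the $\z_{(p)}$--module $p^sB\otimes\z_{(p)}$.
For a space $X$, let $H^+(X)$ (resp.\ $H^-(X)$) be the sum of its integral
cohomology groups of even (resp.\ odd) degree.
\end{defn}

The main result says that if the even cohomology is small and the odd cohomology
is large, then the function $s\mapsto g_s(H^-)$ must drop abruptly somewhere.

\begin{thm}\label{main.thm}
Let $d,\rho$ be natural numbers and $\Phi:\z_{\geq 0}\to\z_{\geq 0}$ a
nondecreasing function. There is a constant $N=N(d,\rho,\Phi)$ with the following
property.

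Let $M$ be a closed, connected manifold of dimension $\leq d$ with a fixed point
free circle action, $p$ a prime and $a\geq 1$ an integer. Assume that
\begin{enumerate}
\item $g_a(H^+(M))\leq \rho$, and
\item $g_s(H^-(M))\leq \Phi\bigl(g_{2s}(H^-(M))\bigr)$ for every $s\geq a$.
\end{enumerate}
Then $g_a(H^-(M))\leq N$.
\end{thm}

\begin{cor}\label{even.cor}
Fix an even number $n\geq 2$, a number $k\geq 0$ and positive integers
$c_1,c_2,\dots$. Then there is a $t$ with the following property.

Let $M$ be a closed, $(n-1)$--connected $(2n+1)$--manifold with $b_n(M)\leq k$.
Assume that, for some prime $p$, the cyclic $p$--power summands of $H_n(M,\z)$
have at least $t$ different orders, and let $p^{a_1}>\cdots>p^{a_t}$ be the
$t$ largest. If
\begin{enumerate}
\item $a_i\geq 2a_{i+1}$ for $i<t$, and
\item $\z/p^{a_i}$ occurs at most $c_i$ times for $i\leq t$,
\end{enumerate}
then every circle action on $M$ has a fixed point.
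\end{cor}

\begin{exmp}\label{moore.exmp}
Set $A_t:=\bigoplus_{i=1}^t\z/p^{2^i}$. Let $d\geq 5$ be odd and let $q$ be even,
$2\leq q\leq (d-1)/2$. Embed in $\R^{d+1}$ a $(q+1)$--dimensional Moore complex
with $H_q=A_t$, and let $M_t$ be the boundary of a smooth regular neighborhood.
This is a $(q-1)$--connected rational homology $d$--sphere. By Alexander duality,
its cohomology has one copy of $A_t$ in degree $q+1$ and one in degree $d-q$. Hence
$$
H^+(M_t)=\z\qtq{and} H^-(M_t)=\z\oplus A_t\oplus A_t.
$$
Applying (\ref{main.thm}) with $a=1$ and $\Phi(x)=x+2$, we see that for $t\gg 1$
every circle action on $M_t$ has a fixed point.

If $d=2n+1$ with $n$ even then we can take $q=n$. If $n$ is odd then we can
take $q=n-1$, so lowering the connectivity by one brings the obstruction back.
\end{exmp}

In (\ref{even.cor}) one can omit neither the bound on $b_n$ nor, for $n\geq 6$,
the conditions on the orders and their multiplicities.

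\begin{thm}\label{exist.thm}
Let $n\geq 4$ be even. There are closed, $(n-1)$--connected $(2n+1)$--manifolds
$M$ with fixed point free circle actions of the following kinds.
\begin{enumerate}
\item Let $A$ be a finite Abelian group whose cyclic $p$--power summands have at
most $t$ different orders, for every prime $p$. Then one can have
$\tors H_n(M,\z)\cong A\oplus A$ and $b_n(M)\leq 2t$.
\item If $n\geq 6$ then, for every prime $p$ and every $t$, one can have
$b_n(M)=0$ while each of $\z/p,\z/p^2,\dots,\z/p^t$ is a direct summand of
$H_n(M,\z)$.
\end{enumerate}
\end{thm}

For even $n\geq 4$ the linking form is skew and the de Rham invariant vanishes
\cite{lmp}, so the torsion in $H_n$ is always of the form $A\oplus A$.
Thus (\ref{exist.thm}.1) lists all the torsion groups that occur.

These results fall short of a classification of the highly connected manifolds
with a fixed point free circle action. We prescribe the homology of the
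examples, not their diffeomorphism type. For odd $n$ we consider only groups of
the form $A\oplus A$, and for even $n>2$ we do not find the smallest $b_n$ which
is compatible with a given torsion group. The proof of (\ref{main.thm}) is
indirect, and we give no value for $N$.

\begin{say}\label{history.say}
Simply connected 5--manifolds with a fixed point free circle action are
classified in \cite{kol}. There the torsion in $H_2$ is computed from the first
homology of the surfaces of exceptional orbits, and it is prescribed by choosing
the genera of these surfaces. Our (\ref{torsion.prop}.1) and (\ref{even.const})
are the higher dimensional forms of these two steps.

In higher dimensions, free actions on highly connected manifolds are studied in
\cite{jiang, ji-su}. Examples with exceptional orbits are given by the
pseudofree actions on homotopy 7--spheres of \cite{mo-ya} and by the links of
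weighted homogeneous singularities, see for instance \cite{bo-ga}.

Our tools are classical. For equivariant cohomology and the localization theorem
we refer to \cite{al-pu}. The method of starting with the non--free orbits and
then attaching free cells or handles goes back to \cite{jones, ed-le}; the
framings are handled as in \cite{ke-mi}.
\end{say}

To prove (\ref{main.thm}), we pass from $M$ to a component $F$ of the fixed point
set of $\z/p$, divide the circle by the largest subgroup $\z/p^w$ which acts
trivially on $F$, and repeat. The dimension drops, so the process stops.
The issue is to follow the torsion through one step. Summands $\z/p^e$ with
$e\gg w$ are barely changed. Summands with $e<w$ are, for a quite different
reason, the same as those in the ordinary cohomology of $F$; if they have odd
degree then only even degree classes can cancel them. We lose control only
for $e$ comparable to $w$. The bound on the even cohomology leaves only boundedly
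many components $F$ that matter, and (\ref{main.thm}.2) lets us jump across the
corresponding values of $w$.

\section{Periodic equivariant cohomology}

\begin{defn}\label{hat.defn}
Let $T\subset \C^*$ be the circle group and $\mu_m\subset T$ its subgroup of
order $m$. We write $\C_m$ for $\C$ with the action $(\tau,z)\mapsto \tau^mz$,
and $D(V)$, $S(V)$ for the unit disc and sphere of a representation $V$.

Let $(X,Y)$ be a pair of finite $T$--CW complexes of dimension $\leq d$;
compact $T$--manifolds are such complexes. Set $X_T:=X\times_T ET$.
The groups $H^*_T(X,Y):=H^*(X_T,Y_T,\z)$ form a module over
$H^*(BT,\z)=\z[u]$. By the Gysin sequence of $X\times ET\to X_T$,
multiplication by $u$ is an isomorphism $H^i_T(X,Y)\cong H^{i+2}_T(X,Y)$ for
$i\geq d$. We set
$$
\hh^{\pm}(X,Y):=H^i_T(X,Y)\qtq{for any $i\geq d$ with $(-1)^i=\pm 1$.}
$$
We also write $\hh^{(q)}$ for $\hh^+$ or $\hh^-$ according as $q$ is even or odd.
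These groups are finitely generated, and $\hh(X)=\hh^+(X)\oplus\hh^-(X)$ is a ring
with unit $1\in \hh^+(X)$.
\end{defn}

\begin{say}[Localization]\label{loc.say}
Let $\Lambda\subset\q$ be a subring. Assume that the stabilizer of every point of
$X\setminus Y$ is finite, of order invertible in $\Lambda$. Then
$H^*_T(X,Y)\otimes\Lambda\cong H^*(X/T,Y/T,\Lambda)$, which is zero in large
degrees. Let $\Sigma(X)\subset X$ be the set of points with nontrivial
stabilizer. Taking $\Lambda=\q$, $\z$ and $\z_{(p)}$ we get the following.
\begin{enumerate}
\item $\hh^{\pm}(X,X^T)$ is finite.
\item $\hh(X)\cong \hh(\Sigma(X))$.
\item $\hh(X)\otimes\z_{(p)}\cong\bigoplus_F\hh(F)\otimes\z_{(p)}$, where $F$ runs
through the connected components of $X^{\mu_p}$.
\end{enumerate}
We need two examples. If $T$ acts trivially on $(Z,Z')$ and $H^*(Z,Z',\z)$ is
torsion free, then $(T/\mu_m)_T= B\mu_m$ and the K\"unneth formula give that
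$$
\hh^{\pm}\bigl((T/\mu_m)\times (Z,Z')\bigr)\cong H^{\pm}(Z,Z')\otimes \z/m.
\eqno{(\ref{loc.say}.4)}
$$
Second, $H^*_T(S(\C_m^c))=\z[u]/(m^cu^c)$, so $\hh^-(S(\C_m^c))=0$.
\end{say}

\begin{say}[The spectral sequence]\label{ss.say}
Invert $u$ in the Serre spectral sequence of $(X_T,Y_T)\to BT$. The odd columns
are zero and the even columns are all identified. We are left with one group
$E_r^q$ in each row $0\leq q\leq d$, with differentials
$$
d_r:E_r^q\to E_r^{q-r+1}\quad\mbox{($r$ even)},\qtq{and} E_2^q=H^q(X,Y,\z).
$$
Thus two rows of opposite parity are joined by exactly one differential, going
from the higher row to the lower one. Rows of equal parity are not joined.
The group $\hh^{\pm}(X,Y)$ has a filtration whose quotients are the $E_\infty^q$
with $(-1)^q=\pm1$.
\end{say}

\begin{prop}\label{torsion.prop}
Let $M$ be a closed, $(n-1)$--connected $(2n+1)$--manifold, $n\geq 2$, with a
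fixed point free circle action.
\begin{enumerate}
\item If $n$ is even then $\tors H_n(M,\z)\cong \hh^-(\Sigma(M))$.
\item If $n$ is odd then $\hh^+(\Sigma(M))/\z\cdot 1$ is a subquotient of
$H_n(M,\z)$.
\end{enumerate}
\end{prop}

Proof. By (\ref{loc.say}.2) we can replace $\Sigma(M)$ by $M$.
In (\ref{ss.say}) only the rows $0,n,n+1,2n+1$ can be nonzero,
$H^{n+1}(M,\z)\cong H_n(M,\z)$, and the other three rows are torsion free.

If $n$ is even, the odd rows lie above the even ones, so they receive no
differentials. By (\ref{loc.say}.1), $E_\infty^{2n+1}$ and $E_\infty^{n+1}$ are
finite subgroups of $\z$ and of $H^{n+1}(M,\z)$. The differentials leaving the row
$n+1$ go to $E_2^n$ and to $E_{n+2}^0=\z$, hence they vanish on the torsion.
This proves (1).

If $n$ is odd, the even rows are $0$ and $n+1$, and $E_\infty^0=\z\cdot 1$.
This proves (2).\qed

\section{Counting large cyclic summands}

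In this section $p$ is a fixed prime, $d\geq 1$ and $D:=d+1$.

\begin{lem}\label{g.lem}
The number $g_s(B)$ is nonincreasing in $s$ and additive on direct sums. Moreover,
\begin{enumerate}
\item if $B'$ is a subquotient of $B$ then $g_s(B')\leq g_s(B)$, and
\item if $B'\to B\to B''$ is exact then $g_{s+t}(B)\leq g_s(B')+g_t(B'')$.
\end{enumerate}
\end{lem}

Proof. We work with $\z_{(p)}$--modules. A subquotient of a module with $g$
generators can be generated by $g$ elements, which gives (1). It also shows that
$g_s(B)\leq g$ iff there are $x_1,\dots,x_g\in B$ such that
$B/\langle x_1,\dots,x_g\rangle$ is killed by $p^s$.

By (1), we may assume in (2) that the sequence is short exact. Choose such
elements for $B'$ and for $B''$, and lift the latter to $B$. The quotient of $B$
by all of them is an extension of a module killed by $p^t$ by a module killed by
$p^s$.\qed
\medskip

First we compare ordinary and equivariant cohomology.

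\begin{lem}\label{ss.lem}
Let $X$ be a compact $T$--manifold of dimension $\leq d$. Then, for every $s$,
\begin{enumerate}
\item $g_{Ds}(\hh^{\pm}(X))\leq g_s(H^{\pm}(X))$, and
\item $g_{Ds}(H^-(X))\leq D\bigl(g_s(\hh^-(X))+g_s(H^+(X))\bigr)$.
\end{enumerate}
\end{lem}

Proof. By (\ref{ss.say}), $\hh^{\pm}(X)$ has a filtration with at most $D$
quotients, one subquotient of $H^q(X,\z)$ for each $q$ of the given parity.
Thus (1) follows from (\ref{g.lem}).

For $q$ odd, filter $H^q(X,\z)$ by the cycles and boundaries of the spectral
sequence. One of the quotients is $E_\infty^q$, a subquotient of $\hh^-(X)$.
The others are the images of the differentials which enter or leave the row $q$.
There is one for each even $q'\leq d$, and it is isomorphic to a subquotient of
$H^{q'}(X,\z)$. There are at most $D$ quotients in all, hence
$$
g_{Ds}(H^q(X,\z))\leq g_s(\hh^-(X))+g_s(H^+(X)).
$$
Summing over the odd $q\leq d$ gives (2).\qed
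\medskip

Next we study actions with a kernel. The first part of the following result is
useful for summands of order much larger than $p^w$, the other two for summands
of order less than $p^w$.

\begin{prop}\label{kernel.prop}
Let $F$ be a compact $T$--manifold of dimension $\leq d$ without fixed points.
Assume that $\mu:=\mu_{p^w}$ acts trivially on $F$ for some $w\geq 1$.
Let $\bar F$ denote $F$ with the induced action of the circle $\bar T:=T/\mu$.
\begin{enumerate}
\item For every $s$ we have
$$
g_{s+Dw}(\hh^{\pm}(F))\leq g_s(\hh^{\pm}(\bar F))\qtq{and}
g_{s+Dw}(\hh^{\pm}(\bar F))\leq g_s(\hh^{\pm}(F)).
$$
\item For $1\leq e<w$, the groups $\hh^{\pm}(F)$ and $H^{\pm}(F)$ have the same
number of summands $\z/p^e$.
\item Set $G:=g_{w-1}(\hh^+(F))+g_{w-1}(\hh^-(F))$. Then
$$
\bigl|\,g_s(\hh^{\pm}(F))-g_s(H^{\pm}(F))\,\bigr|\leq G\qtq{for every $s$.}
$$
\end{enumerate}
\end{prop}

Proof. The projection
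$$
\pi:(F\times E\bar T\times ET)/T\to (F\times E\bar T)/\bar T
$$
is a fibration with fiber $B\mu$. In its Serre spectral sequence the bottom row
is $H^*_{\bar T}(\bar F)$ and every other row is killed by $p^w$. Hence the kernel
and the cokernel of $\pi^*:H^i_{\bar T}(\bar F)\to H^i_T(F)$ are killed by
$p^{iw}$. Taking $i=d,d+1$ and using (\ref{g.lem}.2) we get (1).

For the rest, note that $F\times_\mu ET=F\times B\mu$ is a circle bundle in two
ways,
$$
F_T\longleftarrow F\times B\mu\longrightarrow F\times BT,
$$
and both have Euler class $\pm p^wu$. Let $Y$ be either of the two bases.
For $j\leq w$, the Gysin sequence with $\z/p^j$ coefficients breaks up into
$$
0\to H^i(Y,\z/p^j)\to H^i(F\times B\mu,\z/p^j)\to H^{i-1}(Y,\z/p^j)\to 0.
$$
By induction on $i$, the order of $H^i(Y,\z/p^j)$ is the same for the two choices
of $Y$. Write
$$
H^i(Y,\z_{(p)})\cong\z_{(p)}^{\,b_i}\oplus\bigoplus_e(\z/p^e)^{c_i(e)}.
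$$
By the universal coefficient theorem,
$$
\log_p\frac{|H^i(Y,\z/p^j)|}{|H^i(Y,\z/p^{j-1})|}
=b_i+\sum_{e\geq j}\bigl(c_i(e)+c_{i+1}(e)\bigr).
\eqno{(\ref{kernel.prop}.4)}
$$
So the right hand side is independent of the choice of $Y$ for $1\leq j\leq w$.
Taking differences, so is $c_i(e)+c_{i+1}(e)$ for $e<w$. Since $c_0(e)=0$,
so is each $c_i(e)$ for $e<w$. For $i\geq d$, the group $H^i(Y,\z)$ is
$\hh^{\pm}(F)$ for one choice of $Y$ and $H^{\pm}(F)$ for the other.
This proves (2).

Finally take $j=w$ and $i\geq d$ in (\ref{kernel.prop}.4). For $Y=F_T$ we have
$b_i=b_{i+1}=0$ by (\ref{loc.say}.1), so the right hand side equals $G$.
For $Y=F\times BT$ it is at least $g_{w-1}(H^{\pm}(F))$. Thus, besides the
summands matched up in (2), each of $\hh^{\pm}(F)\otimes\z_{(p)}$ and
$H^{\pm}(F)\otimes\z_{(p)}$ has at most $G$ cyclic summands. This proves (3).\qed

\section{The bound on the odd cohomology}

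The following notion describes a sequence of counterexamples to (\ref{main.thm}).

\begin{defn}\label{crit.defn}
For $i=1,2,\dots$, let $f_i^+,f_i^-:\z_{\geq 0}\to\z_{\geq 0}$ be nonincreasing
functions and $a_i\geq 1$ integers. The sequence $(f_i^{\pm},a_i)$ is
{\it critical} if
\begin{enumerate}
\item $f_i^+(a_i)$ is bounded,
\item $f_i^-(a_i)\to\infty$, and
\item there is a nondecreasing $\Phi:\z_{\geq 0}\to\z_{\geq 0}$, independent of
$i$, such that $f_i^-(s)\leq \Phi(f_i^-(2s))$ for every $s\geq a_i$.
\end{enumerate}
Subsequences of a critical sequence are critical. If $\Phi^j$ denotes the $j$th
iterate of $\Phi$, then $f_i^-(s)\leq\Phi^j(f_i^-(2^js))$ for $s\geq a_i$.
\end{defn}

Being critical is not affected by the losses that occur in the previous section.

\begin{lem}\label{compare.lem}
Let $(f_i^{\pm},a_i)$ be critical and let
$h_i^{\pm}:\z_{\geq 0}\to\z_{\geq 0}$ be nonincreasing functions.
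Assume that there are natural numbers $K=2^\kappa$ and $C$ such that, for every $i$
and every $s\geq a_i$,
$$
h_i^+(Ks)\leq C,\quad h_i^-(Ks)\leq f_i^-(s)+C
\qtq{and} f_i^-(Ks)\leq Kh_i^-(s)+C.
$$
Then $(h_i^{\pm},Ka_i)$ is critical.
\end{lem}

Proof. Condition (\ref{crit.defn}.1) is clear, and (\ref{crit.defn}.2) follows from
$$
f_i^-(a_i)\leq\Phi^{2\kappa}\bigl(f_i^-(K^2a_i)\bigr)
\leq\Phi^{2\kappa}\bigl(Kh_i^-(Ka_i)+C\bigr).
$$
Given $s\geq Ka_i$, set $s':=\lfloor s/K\rfloor$. Then $s'\geq a_i$, $Ks'\leq s$
and $4K^2s'\geq 2Ks$. Thus
$$
h_i^-(s)\leq f_i^-(s')+C
\leq\Phi^{2\kappa+2}\bigl(f_i^-(2Ks)\bigr)+C
\leq\Phi^{2\kappa+2}\bigl(Kh_i^-(2s)+C\bigr)+C,
$$
which gives (\ref{crit.defn}.3).\qed
\medskip

The key step is the following. It is important that disconnected manifolds are
allowed, with components of different dimensions, since (\ref{crit.defn}.3) need
not hold for the individual components.

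\begin{prop}\label{descent.prop}
Let $p_i$ be primes and $X_i$ closed $T$--manifolds of bounded dimension
without fixed points. Assume that $\mu_{p_i}$ acts nontrivially on every connected
component of $X_i$. Set $f_i^{\pm}(s):=g_s(\hh^{\pm}(X_i))$, computed at the prime
$p_i$. Then $(f_i^{\pm},a_i)$ is not critical for any choice of the $a_i$.
\end{prop}

Proof. Assume the contrary, and choose a critical example for which
$d:=\max_i\dim X_i$ is the smallest possible. Note that $d\geq 1$, since
a 0--dimensional manifold without fixed points is empty.
Set $D=d+1$ and fix a power of two $K\geq D+1$. We construct a critical example of
smaller dimension. The symbol $O(1)$ stands for a quantity which is bounded
independently of $i$ and $s$.
\medskip

{\it Step 1. Only boundedly many components matter.}
For a connected component $F$ of the fixed point set of $\mu_{p_i}$ in $X_i$, set
$f_F^{\pm}(s):=g_s(\hh^{\pm}(F))$. Each $F$ is a closed $T$--manifold of dimension
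$<d$, and $f_i^{\pm}=\sum_Ff_F^{\pm}$ by (\ref{loc.say}.3).

If $f_F^+(a_i)=0$ then $p_i^{a_i}$ kills the unit of the ring
$\hh(F)\otimes\z_{(p_i)}$, so it kills the whole ring. Such an $F$ contributes
nothing to $f_i^{\pm}(s)$ for $s\geq a_i$. (Here the even and the odd cohomology
play different roles.) There are at most $f_i^+(a_i)$ other components.
After passing to a subsequence, their number $r$ is independent of $i$. We call
them $F_{i1},\dots,F_{ir}$. Then
$$
f_i^{\pm}(s)=\sum_{\nu=1}^r f^{\pm}_{F_{i\nu}}(s)\qtq{for $s\geq a_i$.}
\eqno{(\ref{descent.prop}.1)}
$$
Let $w_{i\nu}\geq 1$ be the largest $w$ such that $\mu_{p_i^w}$ acts trivially on
$F_{i\nu}$. It is finite since $T$ has no fixed points. Form $\bar F_{i\nu}$ as in
(\ref{kernel.prop}), identify each of the quotient circles with $T$, and set
$$
\bar X_i:=\coprod_{\nu=1}^r\bar F_{i\nu},\quad
h_F^{\pm}(s):=g_s(\hh^{\pm}(\bar F))\qtq{and}
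h_i^{\pm}(s):=g_s(\hh^{\pm}(\bar X_i)).
$$
By the maximality of the $w_{i\nu}$, the manifolds $\bar X_i$ satisfy the
assumptions of the proposition, and they have dimension $<d$.
\medskip

{\it Step 2. Sorting the components.}
Passing to a further subsequence, we may assume that for each $\nu$ the sequence
$$
f_i^-\bigl(\max\{a_i,w_{i\nu}\}\bigr),\quad i=1,2,\dots
$$
either tends to infinity or is bounded. We call $\nu$ {\it low} in the first case
and {\it high} in the second. Let $a_i'$ be the maximum of $a_i$ and of the
$w_{i\nu}$ with $\nu$ low. Then $f_i^-(a_i')$ is the minimum of finitely many
sequences which tend to infinity. Hence $(f_i^{\pm},a_i')$ is still critical.
\medskip

{\it Step 3. Low components.}
Let $F=F_{i\nu}$ with $\nu$ low and let $s\geq a_i'$. Then $s\geq w_{i\nu}$, so
$Ks\geq s+Dw_{i\nu}$. Thus (\ref{kernel.prop}.1) gives that
$$
h_F^{\pm}(Ks)\leq f_F^{\pm}(s)\qtq{and} f_F^-(Ks)\leq h_F^-(s).
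\eqno{(\ref{descent.prop}.2)}
$$

{\it Step 4. High components.}
Let $F=F_{i\nu}$ and $w=w_{i\nu}$ with $\nu$ high. By (\ref{crit.defn}.2--3),
$f_i^-(2a_i)\to\infty$. So, after discarding finitely many $i$, we have $w>2a_i$.
Then $w-1\geq a_i$ and $2(w-1)\geq w$, hence
$$
f_F^+(w-1)+f_F^-(w-1)\leq f_i^+(a_i)+\Phi\bigl(f_i^-(w)\bigr)=O(1).
$$
The left hand side is the number $G$ in (\ref{kernel.prop}.3). Therefore
$$
g_s(H^{\pm}(F))=f_F^{\pm}(s)+O(1)\qtq{for every $s$.}
$$
In particular, $g_s(H^+(F))=O(1)$ for $s\geq a_i$. Since $F$ and $\bar F$ have the
same ordinary cohomology, (\ref{ss.lem}) applied to $\bar F$ shows that, for
$s\geq a_i$,
$$
h_F^{\pm}(Ks)\leq f_F^{\pm}(s)+O(1)\qtq{and} f_F^-(Ks)\leq Kh_F^-(s)+O(1).
\eqno{(\ref{descent.prop}.3)}
$$

Now add up (\ref{descent.prop}.2) and (\ref{descent.prop}.3) over $\nu$ and use
(\ref{descent.prop}.1). For $s\geq a_i'$ we obtain that
$$
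h_i^+(Ks)=O(1),\quad h_i^-(Ks)\leq f_i^-(s)+O(1),\quad
f_i^-(Ks)\leq Kh_i^-(s)+O(1).
$$
By (\ref{compare.lem}), the sequence $(h_i^{\pm},Ka_i')$ is critical.
This contradicts the minimality of $d$.\qed

\begin{say}[Proof of (\ref{main.thm})]
If there is no such $N$, then there are triples $(M_i,p_i,a_i)$ satisfying the
assumptions such that $g_{a_i}(H^-(M_i))\to\infty$. Setting
$f_i^{\pm}(s):=g_s(H^{\pm}(M_i))$, we get a critical sequence $(f_i^{\pm},a_i)$.
The kernel of the action on $M_i$ is finite. After dividing by it, we may
assume that the action is effective.

Set $h_i^{\pm}(s):=g_s(\hh^{\pm}(M_i))$ and let $K\geq d+1$ be a power of two.
By (\ref{ss.lem}), the assumptions of (\ref{compare.lem}) hold with $C=K\rho$.
Thus $(h_i^{\pm},Ka_i)$ is critical, which is impossible by
(\ref{descent.prop}).\qed
\end{say}

\begin{say}[Proof of (\ref{even.cor})]
Set $b:=b_n(M)$. Since $n$ is even,
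$$
H^+(M)\cong\z^{b+1}\qtq{and} H^-(M)\cong \z\oplus H_n(M,\z).
$$
Write $g_s:=g_s(H^-(M))$ and let $s\geq a_t$. By (\ref{even.cor}.1), the interval
$(s,2s]$ contains at most one of the exponents. If it contains none then
$g_s=g_{2s}$. If it contains $a_i$ then $a_1,\dots,a_{i-1}>2s$, so
$i\leq g_{2s}$ and $g_s\leq g_{2s}+c_i$. Thus (\ref{main.thm}.1--2) hold with
$$
a=a_t,\quad \rho=k+1\qtq{and}\Phi(x)=x+c_1+\cdots+c_x.
$$
On the other hand, $g_{a_t}\geq t$. So any $t>N(2n+1,k+1,\Phi)$ works.\qed
\end{say}

Applying (\ref{even.cor}) with $c_i=2$ to the groups $A_t\oplus A_t$ of
(\ref{moore.exmp}), we see that (\ref{parity.thm}.3) fails if $n$ is even.
Clearly (\ref{parity.thm}.2) implies (\ref{parity.thm}.3). The remaining
implication of (\ref{parity.thm}) is proved in (\ref{odd.const}).

\section{Construction of circle actions}

Our examples are boundaries of $T$--manifolds with a single fixed point.
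We first write down a neighborhood of the non--free orbits, and then improve the
connectivity by attaching handles on which $T$ acts freely. All corners are
rounded equivariantly.

\begin{defn}
Let $V$ be a real representation of $T$. A {\it $V$--framed manifold} is a compact
$T$--manifold $W$ together with an equivariant isomorphism of its tangent bundle
with $W\times V$.

We say that $W$ has {\it index $\leq q$} if, forgetting the action, it has a handle
decomposition whose handles have index $\leq q$. If $\dim W=2n+2$ and $W$ has index
$\leq n+1$, then the dual decomposition shows that the pair $(W,\partial W)$ is
$n$--connected.

A {\it free $j$--handle} is $T\times D^j\times D^{2n+1-j}$, attached equivariantly
along $T\times S^{j-1}\times D^{2n+1-j}$. Its {\it attaching sphere} is
$\{1\}\times S^{j-1}\times\{0\}$. Forgetting the action, it consists of a
$j$--handle along this sphere followed by a $(j+1)$--handle. Attaching it changes
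neither $\Sigma(W)$ nor $\Sigma(\partial W)$.
\end{defn}

\begin{lem}\label{handle.lem}
Let $W$ be a $V$--framed manifold of dimension $2n+2$ and index $\leq n+1$ such
that $\dim\Sigma(\partial W)\leq n+1$. Let $\gamma:S^{j-1}\to W$ be a map,
$1\leq j\leq n$. Then one can attach a free $j$--handle whose attaching sphere is
homotopic to $\gamma$ such that the $V$--framing extends.
\end{lem}

Proof. Since $(W,\partial W)$ is $n$--connected, we can move $\gamma$ into
$\partial W$. Since $(j-1)+(n+1)<2n+1$, we can also move it off
$\Sigma(\partial W)$. The quotient $B:=(W\setminus\Sigma(W))/T$ is a manifold of
dimension $2n+1$. As $2(j-1)<2n$, general position and homotopy lifting allow us
to assume that $\gamma$ projects to an embedding
$\bar\gamma:S^{j-1}\to\partial B$. Let $\nu$ be its normal bundle, which has rank
$2n+1-j\geq j$.

The tangent bundle of $W\setminus\Sigma(W)$ is the pull back of the sum of the
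tangent bundle of $B$ and a trivial line. So the $V$--framing trivializes
$\R^{j+1}\oplus\nu$ along $\gamma$, where $\R^j$ is the restriction of the tangent
bundle of $D^j$. Since $\nu$ has rank $\geq j$, it is trivial, and
$$
\pi_{j-1}\bigl(O(2n+1-j)\bigr)\to\pi_{j-1}\bigl(O(2n+2)\bigr)
$$
is onto. We can thus choose a trivialization of $\nu$ which induces the given
trivialization of $\R^{j+1}\oplus\nu$, up to homotopy.
Extending the section $\gamma$ over a tubular neighborhood of $\bar\gamma$ gives
the attaching map of the handle. By construction, the framing extends over
$\{1\}\times D^j\times D^{2n+1-j}$, hence, by equivariance, over the whole
handle.\qed

\begin{lem}\label{tworow.lem}
Let $W$ be a compact, $(q-1)$--connected $T$--manifold of index $\leq q+1$ with a
unique fixed point $x$, where $q\geq 2$. Then
$d_2:H^{q+1}(W,\z)\to H^q(W,\z)$ has finite kernel and cokernel, and
$$
\tors H_q(W,\z)\cong\tors H^{q+1}(W,\z)\cong\hh^{(q+1)}(W,x).
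$$
\end{lem}

Proof. The spectral sequence (\ref{ss.say}) of $(W,x)$ has only two rows, so it is
an exact sequence
$$
0\to\hh^{(q+1)}(W,x)\to H^{q+1}(W,\z)\stackrel{d_2}{\longrightarrow}
H^q(W,\z)\to\hh^{(q)}(W,x)\to 0.
$$
The outer terms are finite by (\ref{loc.say}.1) and $H^q(W,\z)$ is torsion
free.\qed

\begin{prop}\label{build.prop}
Let $n\geq 3$ and let $W_0$ be a $V$--framed manifold of dimension $2n+2$ and index
$\leq n$, possibly disconnected. Assume that $W_0$ has a unique fixed point $x$,
which is an interior point, and that $\dim\Sigma(\partial W_0)\leq n+1$.
Let $r$ be the minimal number of generators of $\hh^{(n)}(W_0,x)$.

Then there is a closed, $(n-1)$--connected $(2n+1)$--manifold $M$ with a fixed point
free circle action such that
\begin{enumerate}
\item $\Sigma(M)$ is equivariantly homeomorphic to $\Sigma(\partial W_0)$,
\item $b_n(M)\leq 2r$, and
\item if $r=0$ then $|H_n(M,\z)|=|\hh^{(n+1)}(W_0,x)|^2$.
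\end{enumerate}
\end{prop}

Proof. Free handles do not change $\hh^{\pm}(W_0,x)$, by (\ref{loc.say}).
For $j=1,\dots,n-1$ in turn, use (\ref{handle.lem}) to kill $\pi_{j-1}$ with
finitely many free $j$--handles. We get an $(n-2)$--connected manifold $W'$ of index
$\leq n$. By (\ref{tworow.lem}) with $q=n-1$, we have
$$
\pi_{n-1}(W')\cong H_{n-1}(W',\z)\cong\z^{r'}\oplus\hh^{(n)}(W_0,x),
$$
where $r':=b_{n-1}(W')=b_n(W')$. Attach $r'+r$ free $n$--handles along generators of
this group. The result $W$ is $(n-1)$--connected, of index $\leq n+1$.

Consider the diagram, commutative up to sign,
$$
\begin{array}{ccc}
H^n(W',\q) & \stackrel{\delta}{\longrightarrow} & H^{n+1}(W,W',\q)\\
{\scriptstyle d_2}\downarrow\ \ & & \ \ \downarrow{\scriptstyle d_2}\\
H^{n-1}(W',\q) & \stackrel{\delta}{\longrightarrow} & H^{n}(W,W',\q).
\end{array}
$$
The left arrow is an isomorphism by (\ref{tworow.lem}), and the bottom arrow is
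injective since $H^{n-1}(W,\q)=0$. So the top arrow is injective. Its target has
dimension $r'+r$ and its cokernel is $H^{n+1}(W,\q)$. Hence $b_{n+1}(W)=r$, and
(\ref{tworow.lem}) with $q=n$ shows that
$$
H_n(W,\z)\cong H^{n+1}(W,\z)\cong\z^r\oplus\hh^{(n+1)}(W_0,x).
$$
Set $M:=\partial W$. It has no fixed points and it satisfies (1).
It is $(n-1)$--connected since $(W,M)$ is $n$--connected.
Lefschetz duality gives an exact sequence
$$
\z^r\cong H_{n+1}(W,\z)\to H^{n+1}(W,\z)\to H_n(M,\z)\to H_n(W,\z)\to 0,
$$
which implies (2) and (3).\qed
\medskip

To find framings, we use the following observation. If $m$ divides $w$, then
$([\tau],z)\mapsto([\tau],\tau^wz)$ is an isomorphism of $T$--vector bundles
$$
(T/\mu_m)\times\C_0\cong (T/\mu_m)\times\C_w.
$$
Thus, on a space which maps equivariantly to $T/\mu_m$, we can replace a trivial
summand $\R^2$ of the tangent bundle by $\C_w$.

\begin{const}[Proof of (\ref{parity.thm}.1) $\Rightarrow$ (\ref{parity.thm}.2)]
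\label{odd.const}
Let $n\geq 3$ be odd. Write $A=\bigoplus_\nu\z/m_\nu$ with $m_\nu\geq 2$ and let
$w\geq 2$ be a common multiple of the $m_\nu$. Set
$$
V:=\C_w\oplus\C_1^n\qtq{and}
W_0:=D(V)\ \amalg\ \coprod_\nu\ (T/\mu_{m_\nu})\times[0,1]\times D(\C_1^n).
$$
This is a $V$--framed manifold of index $\leq 1$, and $x=0\in D(V)$ is its only fixed
point. The set $\Sigma(\partial W_0)$ consists of one orbit $T/\mu_w$ and two orbits
$T/\mu_{m_\nu}$ for each $\nu$. By (\ref{loc.say}.4), $\hh^-(W_0,x)=0$ and
$\hh^+(W_0,x)\cong A$. Thus (\ref{build.prop}) gives a manifold $M$ with
$|H_n(M,\z)|=|A|^2$. Moreover,
$$
\hh^+(\Sigma(M))\cong\z/w\oplus A\oplus A,
$$
where the unit has order $w$ and projects to a generator of the first summand.
The quotient by the unit is therefore $A\oplus A$. By (\ref{torsion.prop}.2) this
is a subquotient of $H_n(M,\z)$. The orders agree, so
$H_n(M,\z)\cong A\oplus A$.\qed
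\end{const}

Note that these actions have only finitely many exceptional orbits.

\begin{const}[Proof of (\ref{exist.thm}.1)]\label{even.const}
Let $n\geq 4$ be even. Write $A=\bigoplus_\nu(\z/m_\nu)^{c_\nu}$ where the $m_\nu$ are
distinct prime powers, and let $w\geq 2$ be a common multiple of them.
Let $Z_\nu\subset\R^3$ be a handlebody of genus $c_\nu$, with the trivial action. Set
$$
V:=\C_w^2\oplus\C_1^{n-1}\qtq{and}
W_0:=D(V)\ \amalg\ \coprod_\nu\ (T/\mu_{m_\nu})\times Z_\nu\times D(\C_1^{n-1}).
$$
This is a $V$--framed manifold of index $\leq 2$ with one fixed point $x$, and
$$
\Sigma(\partial W_0)=S(\C_w^2)\ \amalg\ \coprod_\nu\ (T/\mu_{m_\nu})\times\partial Z_\nu
$$
has dimension 3. By (\ref{loc.say}.4), $\hh^+(W_0,x)\cong\bigoplus_\nu\z/m_\nu$.
This group can be generated by $t$ elements, since every prime divides at most $t$
of the $m_\nu$. Thus (\ref{build.prop}) gives a manifold $M$ with $b_n(M)\leq 2t$.
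By (\ref{torsion.prop}.1) and the examples in (\ref{loc.say}),
$$
\tors H_n(M,\z)\cong\bigoplus_\nu H^1(\partial Z_\nu,\z)\otimes\z/m_\nu
\cong A\oplus A.\qed
$$
\end{const}

In the last construction all exceptional orbits have the same stabilizer.
The many different orders come from the ordinary cohomology of $\Sigma(M)$,
through (\ref{kernel.prop}.2).

\begin{const}[Proof of (\ref{exist.thm}.2)]
Start with the 8--dimensional disc $D(\C_1^4)$, with center $x$.
Using (\ref{handle.lem}) with $n=3$, attach $t$ free 1--handles. The result is
homotopy equivalent to a wedge of $t$ circles and $t$ two--spheres.
For $e=1,\dots,t$, attach a free 3--handle along $p^e$ times the $e$th two--sphere.
We get a $\C_1^4$--framed manifold $W_1$ of index $\leq 4$, on which $T$ acts freely
away from $x$. Since $(W_1,\partial W_1)$ is 3--connected,
$$
\tors H^3(\partial W_1,\z)\cong H_2(\partial W_1,\z)\cong H_2(W_1,\z)\cong
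\bigoplus_{e=1}^t\z/p^e.
$$
Set $m:=p^{t+1}$ and change the action on $W_1$ by composing it with
$\tau\mapsto\tau^m$. For even $n\geq 6$, set
$$
V:=\C_m^4\oplus\C_1^{n-3}\qtq{and} W_0:=W_1\times D(\C_1^{n-3}).
$$
Then $W_0$ is $V$--framed, of index $\leq 4$, and
$F:=\Sigma(\partial W_0)=\partial W_1\times\{0\}$ has dimension $7\leq n+1$.
Up to equivariant homotopy, $W_0$ is obtained from $x$ by attaching cells
$(T/\mu_m)\times D^j$ with $j=1,3$. By (\ref{loc.say}.4), these contribute only to
$\hh^-$. Thus $\hh^+(W_0,x)=0$, and (\ref{build.prop}) gives a manifold $M$ with
$b_n(M)=0$ and $\Sigma(M)\cong F$.

By (\ref{torsion.prop}.1), $H_n(M,\z)\cong\hh^-(F)$. The group $\mu_{p^{t+1}}$ acts
trivially on $F$. So, by (\ref{kernel.prop}.2), $\hh^-(F)$ and $H^-(F)$ have the same
number of summands $\z/p^e$ for $1\leq e\leq t$. We saw above that this number is
positive.\qed
\end{const}

\section{Killing fields, K--contact structures and collapsing}

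Several geometric structures on a closed manifold force the existence of a torus
action without fixed points. Such an action has only finitely many stabilizers, all
of them proper subgroups. Hence a general circle in the torus also acts without
fixed points, and our restrictions apply.

\begin{cor}\label{geom.cor}
Let $M$ be as in (\ref{even.cor}), or let $M=M_t$ be as in (\ref{moore.exmp}) with
$t\gg 1$.
\begin{enumerate}
\item For every Riemannian metric on $M$, every Killing field has a zero.
\item $M$ has no K--contact structure, and in particular no Sasakian structure.
\item For every $\delta>0$, the volumes of the metrics on $M$ with
$|\sec|\leq 1$ and diameter $\leq\delta$ have a positive lower bound.
\end{enumerate}
\end{cor}

Proof. The closure of the flow of a Killing field in the isometry group is a torus,
whose fixed points are the zeros of the field. This gives (1). The Reeb field of a
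K--contact structure is a nowhere zero Killing field, which gives (2).

Finally, a closed, simply connected manifold with $|\sec|\leq 1$, diameter
$\leq\delta$ and sufficiently small volume (in terms of $\delta$ and the dimension)
carries a torus action without fixed points \cite{cfg, prt}. This gives (3).\qed

\begin{exmp}
The manifold $M_t$ of (\ref{moore.exmp}) bounds a parallelizable manifold of
dimension $d+1\geq 6$ with handles of index $\leq (d+1)/2$. By \cite{eli}, it has a
Stein fillable contact structure. Taking $d=2n+1$ and $q=n$ we obtain, for every
even $n\geq 2$, infinitely many $(n-1)$--connected rational homology
$(2n+1)$--spheres which are Stein fillable but have no K--contact structure.
None of them is diffeomorphic to the link of an isolated weighted homogeneous
singularity, of any embedding dimension, since such a link has a fixed point free
circle action.
\end{exmp}

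\begin{thebibliography}{LMP69}

\bibitem[AP93]{al-pu}
C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups},
Cambridge Studies in Advanced Mathematics, vol.~32, Cambridge University Press, 1993.

\bibitem[BG06]{bo-ga}
C.~P. Boyer and K.~Galicki, \emph{Highly connected manifolds with positive Ricci
curvature}, Geom. Topol. \textbf{10} (2006), 2219--2235.

\bibitem[CFG92]{cfg}
J.~Cheeger, K.~Fukaya, and M.~Gromov, \emph{Nilpotent structures and invariant
metrics on collapsed manifolds}, J. Amer. Math. Soc. \textbf{5} (1992), 327--372.

\bibitem[EL75]{ed-le}
A.~L. Edmonds and R.~Lee, \emph{Fixed point sets of group actions on Euclidean
space}, Topology \textbf{14} (1975), 339--345.

\bibitem[Eli90]{eli}
Y.~Eliashberg, \emph{Topological characterization of Stein manifolds of dimension
$>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem[Jia14]{jiang}
Y.~Jiang, \emph{Regular circle actions on 2-connected 7-manifolds},
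J. London Math. Soc. (2) \textbf{90} (2014), 373--387.

\bibitem[JS]{ji-su}
Y.~Jiang and Y.~Su, \emph{Free circle actions on $(n-1)$-connected
$(2n+1)$-manifolds}, preprint.

\bibitem[Jon71]{jones}
L.~Jones, \emph{The converse to the fixed point theorem of P.~A.~Smith: I},
Ann. of Math. (2) \textbf{94} (1971), 52--68.

\bibitem[KM63]{ke-mi}
M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres: I},
Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[Kol06]{kol}
J.~Koll\'ar, \emph{Circle actions on simply connected 5-manifolds},
Topology \textbf{45} (2006), 643--671, arXiv:math/0505343.

\bibitem[LMP69]{lmp}
G.~Lusztig, J.~Milnor, and F.~P. Peterson, \emph{Semi-characteristics and
cobordism}, Topology \textbf{8} (1969), 357--359.

\bibitem[MY72]{mo-ya}
D.~Montgomery and C.~T. Yang, \emph{Differentiable pseudo-free circle actions on
homotopy seven spheres}, Proceedings of the Second Conference on Compact
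Transformation Groups, Part I, Lecture Notes in Math., vol.~298, Springer, 1972,
pp.~41--101.

\bibitem[PRT99]{prt}
A.~Petrunin, X.~Rong, and W.~Tuschmann, \emph{Collapsing vs.\ positive pinching},
Geom. Funct. Anal. \textbf{9} (1999), 699--735.

\end{thebibliography}

\end{document}
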